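\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Rem}{Remark}

\begin{document}

\title{On three-weight cyclic codes with two nonzeros: new exponents and a converse in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $m\ge3$ be odd. Li, Li, Helleseth and Ding gave sufficient conditions for the $p$-ary cyclic code $\mathcal C_{(1,e)}$ of length $p^m-1$ to have one of three weight distributions with three nonzero weights. We enlarge their first family and remove its hypothesis $p\equiv3\pmod4$. We then prove a converse for prime $m$. If $g=\gcd(e-1,p-1)$ is large in terms of $m$, all weights are divisible by $p^{(m-1)/2}$ exactly when $(p^k+1)e\equiv p^\tau(p^l+1)$ modulo $g(p^m-1)/(p-1)$ for some $k,l,\tau$. For every prime $m$ and all large $p$, this determines the exponents with the second distribution. It also confines those with the third distribution, and all decimations with three-valued cross-correlation, to an explicit list. For $m=3,5,7$ this list is exactly the known one.
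\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime, $m\ge3$ is odd, $q=p^m$ and $N=(q-1)/(p-1)$. Note that $N$ is odd. Let $\pi$ be a primitive element of $\F_q$ and $\Tr$ the trace from $\F_q$ to $\F_p$. For a positive integer $e$, the $p$-ary cyclic code $\mathcal C_{(1,e)}$ of length $q-1$ has as its nonzeros the conjugates of $\pi^{-1}$ and $\pi^{-e}$. We put
$$g=\gcd(e-1,p-1),\qquad h=(p-1)/g.$$

The three-weight distributions studied here are the cases $\rho=1$, $\rho=(p-1)/2$ and $\rho=p-1$ of Table \ref{tab}. We call them Distributions I, II and III. They are Tables I--III of \cite{LLHD}.

\begin{table}[h]
\centering
\caption{The weight distribution with parameter $\rho$}\label{tab}
\begin{tabular}{|c|c|}\hline
Hamming weight & Multiplicity\\ \hline
$0$ & $1$\\ \hline
$(p-1)p^{m-1}\mp\rho\,p^{(m-1)/2}$ & $\frac{p-1}{2\rho}(q-1)(p^{m-1}\pm p^{(m-1)/2})$\\ \hline
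$(p-1)p^{m-1}$ & $(q-1)\big(q+1-\frac{p-1}{\rho}p^{m-1}\big)$\\ \hline
\end{tabular}
\end{table}

Distribution I was found for planar monomials in \cite{CDY,YCD}. The other two arise from $e=(p^k+1)/2$ \cite{LF,ZD}, and Distribution III also from $e=p^{2k}-p^k+1$ \cite{Tra}. Li, Li, Helleseth and Ding \cite[Theorem 1]{LLHD} unified many later examples. They obtained Distribution I when
\begin{equation}\label{old}
p\equiv3\pmod4,\qquad e\text{ is even},\qquad 2(p^k+1)e\equiv2p^\tau\pmod{q-1},
\end{equation}
and Distribution II or III when $(p^k+1)e\equiv2p^\tau\pmod{q-1}$ with $\gcd(k,m)=1$. Related exponents, with other values of $\gcd(k,m)$, are treated in \cite{XLZH,YL}.

All these conditions are sufficient ones. The converse contains the open problem of classifying the three-valued cross-correlations of m-sequences; see the survey \cite{Ksur}. D.~Katz \cite{Kdiv} proved that such correlations are highly divisible by $p$. N.~Katz and Tiep \cite{KT} classified families of exponential sums with finite monodromy (see also \cite{GR}), and the quotients $(p^l+1)/(p^k+1)$ appear there. That work fixes $p$ and the exponents and imposes a condition over all extension fields. Here only one field is given, and $e$ may depend on it arbitrarily.

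In this paper we first replace (\ref{old}) by a congruence modulo $N$ together with $g=1$, for every odd prime (Theorem \ref{T1}). Our main result, Theorem \ref{T2}, determines for prime $m$ and large $g$ all exponents whose weights are divisible by $p^{(m-1)/2}$. From it we deduce, for prime $m$ and large $p$, an exact converse for Distribution II and a necessary condition for Distribution III that is exact when $m\le7$ (Theorem \ref{T3}). We know of no earlier converse of this kind.

Section \ref{S2} collects the preliminaries, and Section \ref{S3} gives the new codes. Section \ref{S4} proves the divisibility theorem, apart from a geometric proposition that is proved in the Appendix. Section \ref{S5} applies it to three-weight codes, and Section \ref{S6} lists what remains open.

\section{Preliminaries}\label{S2}

The codewords of $\mathcal C_{(1,e)}$ are the vectors $(\Tr(ax+bx^e))_{x\in\F_q^*}$ with $a,b\in\F_q$. With $\omega=\exp(2\pi i/p)$, their weights are
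\begin{equation}\label{wt}
w_e(a,b)=(p-1)p^{m-1}-\frac1p\Delta_e(a,b),\qquad
\Delta_e(a,b)=\sum_{y\in\F_p^*}\sum_{x\in\F_q}\omega^{y\Tr(ax+bx^e)}.
\end{equation}
Replacing $e$ by $pe$ does not change the code. We use the following known cases.

\begin{lem}\label{known}
(i) \cite{CDY,YCD} For every $k\ge0$, the exponent $p^k+1$ gives Distribution I.

(ii) \cite{LF,ZD,LLHD} Let $\gcd(k,m)=1$, and let $(p^k+1)e\equiv2p^\tau$ or $2e\equiv p^\tau(p^k+1)\pmod{q-1}$. Then $e$ gives Distribution II if $e\equiv1+(p-1)/2\pmod{p-1}$, and Distribution III if $e\equiv1\pmod{p-1}$.

(iii) \cite{Tra} If $\gcd(k,m)=1$, the exponent $p^{2k}-p^k+1$ gives Distribution III.
\end{lem}

\begin{lem}\label{moment}
If $\mathcal C_{(1,e)}$ has the distribution in Table \ref{tab}, then $\rho=g$.
\end{lem}

\begin{proof}
The system $y_1x_1+y_2x_2=y_1x_1^e+y_2x_2^e=0$, with $y_i\in\F_p^*$ and $x_i\in\F_q$, has $(p-1)^2+g(p-1)(q-1)$ solutions. Hence the sum of $\Delta_e(a,b)^2$ over $(a,b)\ne(0,0)$ is $g(p-1)(q-1)q^2$. The table gives $\rho(p-1)(q-1)q^2$.
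\end{proof}

Let $\T=\mathbb R/\Z$. The \emph{height} of $z\in\T^{2m}$ is the sum of the representatives of its coordinates in $[0,1)$. Define the finite group
$$\Lambda_e=\Big\{(\theta,p\theta,\dots,p^{m-1}\theta,\,-e\theta,-pe\theta,\dots,-p^{m-1}e\theta):\ \theta\in\tfrac1{gN}\Z/\Z\Big\}.$$
The next lemma is a form of McEliece's divisibility theorem \cite{McE}.

\begin{lem}\label{stick}
If all weights of $\mathcal C_{(1,e)}$ are divisible by $p^{(m-1)/2}$, then every nonzero point of $\Lambda_e$ has height at least $(m+1)/2$.
\end{lem}

\begin{proof}
Write $\theta=j/(q-1)\neq0$ with $h\mid j$, and let $\chi$ be the $(-j)$-th power of the Teichm\"uller character. Then $\chi$ is nontrivial and $\chi^{e-1}$ is trivial on $\F_p^*$. In terms of Gauss sums,
$$\sum_{b\ne0}\chi(b)\Delta_e(1,b)=(p-1)G(\chi)G(\chi^{-e}).$$
The left side is divisible by $p^{(m+1)/2}$. By Stickelberger's theorem, the $p$-adic valuation of the right side is the height of the point given by $\theta$.
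\end{proof}

\section{Three-weight cyclic codes for all odd primes}\label{S3}

The following lemma shows that $e$ matters only modulo $gN$, once $g$ is fixed. Its second part extends the inversion lemma of \cite{LLHD}. For $g=1$ it says that the weights depend only on hyperplane sections of a projective set, a viewpoint due to Games \cite{Games}.

\begin{lem}\label{avg}
Let $\mathcal G$ be the subgroup of order $h$ in $\F_p^*$.

(i) If $e'\equiv e\pmod{gN}$, then $w_e(a,b)=\frac1h\sum_{y\in\mathcal G}w_{e'}(a,yb)$.

(ii) If $\gcd(d-1,p-1)=g$, and $e\equiv p^\tau d$ or $de\equiv p^\tau\pmod{gN}$, then $\mathcal C_{(1,d)}$ and $\mathcal C_{(1,e)}$ have the same weight distribution.
\end{lem}

\begin{proof}
The map $t\mapsto t^{e-1}$ sends $\F_p^*$ onto $\mathcal G$ and is $g$-to-one. Count the zero coordinates of a codeword after replacing $x$ by $tx$, and average over $t\in\F_p^*$. This gives
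$$q-1-w_e(a,b)=\frac1h\sum_{x\in\F_q^*}n\big(\Tr(ax),\Tr(bx^e)\big),\qquad n(u,v)=|\{y\in\mathcal G:u+yv=0\}|.$$
The function $n$ is symmetric, and it is unchanged when either argument is multiplied by an element of $\mathcal G$. Since $x^{gN}\in\mathcal G$, we may replace $e$ by $e'$ in the sum. This proves (i), and it also settles the case $e\equiv p^\tau d$.

The summand depends only on the class of $x$ in $\F_q^*/\mathcal G$, a cyclic group of order $gN$. If $de\equiv p^\tau$, the map $x\mapsto x^d$ permutes this group. Substituting it gives $w_e(a,b)=w_d(b^{p^{-\tau}},a)$.
\end{proof}

\begin{thm}\label{T1}
Let $p$ be any odd prime and $m\ge3$ be odd. Suppose that $\gcd(e-1,p-1)=1$ and that, for some $k,\tau\ge0$,
$$(p^k+1)e\equiv p^\tau\pmod N\qquad\text{or}\qquad e\equiv p^\tau(p^k+1)\pmod N.$$
Then $\mathcal C_{(1,e)}$ is a three-weight $[q-1,2m]$ code with Distribution I.
\end{thm}

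\begin{proof}
The exponent $d=p^k+1$ has $\gcd(d-1,p-1)=1$. Apply Lemma \ref{avg}(ii) and Lemma \ref{known}(i).
\end{proof}

\begin{Rem}{\rm
Condition (\ref{old}) is a special case. It gives $(p^k+1)e\equiv p^\tau\pmod N$ and $2(e-1)\equiv-1\pmod{(p-1)/2}$ with $e-1$ odd, so $g=1$.

For fixed $k$ and $\tau$, condition (\ref{old}) has one solution modulo $q-1$ if $p\equiv3\pmod4$, and none otherwise. Each congruence in Theorem \ref{T1} has $p-1$ solutions, and at least $\varphi(p-1)$ of them have $g=1$. Indeed, a prime divisor $\ell$ of $p-1$ divides $e-1$ for a fraction $1/\ell$ of them if $\ell\nmid N$, and for none if $\ell\mid N$. For example, for $p=5$ and $m=3$ the code $\mathcal C_{(1,16)}$ has weight enumerator $1+7440z^{95}+3224z^{100}+4960z^{105}$.
}\end{Rem}

\section{Exponents with highly divisible weights}\label{S4}

We consider the congruence
\begin{equation}\label{cong}
(p^k+1)e\equiv p^\tau(p^l+1)\pmod{gN}.
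\end{equation}
The exponents in \cite[Theorem 1(ii)]{LLHD} have $l=0$.

Since $\gcd(p^k+1,q-1)=2$, the congruence $(p^k+1)e_0\equiv p^\tau(p^l+1)\pmod{q-1}$ has two solutions, and they differ by $(q-1)/2$. Exactly one of them is $1$ modulo $p-1$. We denote it by $e_0$ and put
$$W(a,b)=\sum_{x\in\F_q}\omega^{\Tr(ax+bx^{e_0})},\qquad Q_{a,b}(x)=\Tr(ax^{p^k+1}+bx^{p^l+1}).$$

\begin{lem}\label{quad}
Suppose that (\ref{cong}) holds with $\tau=0$. Then $e\equiv e_0\pmod{gN}$ and
$$\Delta_e(a,b)=g\sum_{y\in\mathcal G}W(a,yb).$$
If the quadratic form $Q_{a,b}$ has rank $r$, then $W(a,b)=0$ for odd $r$, and $W(a,b)=\pm p^{m-r/2}$ for even $r$.
\end{lem}

\begin{proof}
We have $gN\mid2(e-e_0)$ and $g\mid e-e_0$. As $N$ is odd, $gN\mid e-e_0$. The formula for $\Delta_e$ follows from Lemma \ref{avg}(i), because $\Delta_{e_0}=(p-1)W$.

Let $\lambda$ be a nonsquare of $\F_p$. The elements $x^{p^k+1}$ and $\lambda x^{p^k+1}$ together cover $\F_q$ twice, and $\lambda^{e_0}=\lambda$. Hence $2W(a,b)=\sum_x\omega^{Q_{a,b}(x)}+\sum_x\omega^{\lambda Q_{a,b}(x)}$. The second sum is $(-1)^r$ times the first, and for even $r$ the first is $\pm p^{m-r/2}$.
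\end{proof}

Identify $\Z^{2m}$ with the pairs $(A,B)$ of elements of $\Z[X]/(X^m-1)$, represented by polynomials of degree less than $m$. Let $\sigma$ be multiplication by $X$, which shifts both halves cyclically, and let $\one$ be the all-one vector. For a subgroup $L\subset\Z^{2m}$, let $L^\perp\subset\T^{2m}$ be its annihilator. Call $L$ \emph{high} if every point of $L^\perp$ with no zero coordinate has height at least $(m+1)/2$.

\begin{prop}\label{geo}
Let $m$ be an odd prime, and let $E\in\Q[X]/(X^m-1)$ satisfy $E(1)=1$. If $L=\{(A,B)\in\Z^{2m}:A=EB\}$ is high, then $L$ contains $(X^\tau(1+X^l),\,1+X^k)$ for some $k,l,\tau$.
\end{prop}

The proof is in the Appendix. To apply the proposition we pass to a limit of the groups $\Lambda_e$. This device is familiar from the study of toric singularities \cite{Law,Bor}.

\begin{thm}\label{T2}
For every odd prime $m$ there is a constant $c(m)$ with the following property. Let $p$ be an odd prime and let $g=\gcd(e-1,p-1)\ge c(m)$. Then all weights of $\mathcal C_{(1,e)}$ are divisible by $p^{(m-1)/2}$ if and only if (\ref{cong}) holds for some $k,l,\tau\ge0$.
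\end{thm}

\begin{proof}
Sufficiency follows from Lemma \ref{quad} and (\ref{wt}), since an even rank is at most $m-1$.

Suppose that necessity fails. Then there are pairs $(p_n,e_n)$ with $g_n\to\infty$ for which the weights are divisible by $p_n^{(m-1)/2}$ but (\ref{cong}) has no solution. Let $\Lambda_n$ be the corresponding groups. Their annihilators are
$$L_n=\{(A,B):A(p_n)\equiv e_nB(p_n)\pmod{g_nN_n}\}.$$
Each $L_n$ is $\sigma$-stable and contains $\one$. After passing to a subsequence, every vector of $\Z^{2m}$ lies in $L_n$ either for all large $n$ or for no large $n$. The vectors of the first kind form a $\sigma$-stable group $L$ containing $\one$. Put $H=L^\perp$.

Since $L$ is finitely generated, $\Lambda_n\subset H$ for large $n$. By Weyl's criterion, $\Lambda_n$ becomes equidistributed in $H$. The height is continuous at points with no zero coordinate, so Lemma \ref{stick} shows that $L$ is high. We check that $L$ has the form required by Proposition \ref{geo}.

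\emph{The projection of $H$ to the first $m$ coordinates is onto.} Let $(A,0)\in L$. Then $A(p_n)$ is $O(N_n)$ and is divisible by $g_nN_n$. So it vanishes for large $n$, and $A=0$. By duality the projection is onto, and therefore open.

\emph{Every point of $K=\{y\in\T^m:(0,y)\in H\}$ has a zero coordinate.} Otherwise, replacing $y$ by $-y$ if necessary, we find a point $(0,y)\in H$ of height at most $m/2$ with all $y_i\ne0$. Arbitrarily near it, $H$ has points whose first $m$ coordinates are small and positive. This is impossible because $L$ is high.

\emph{The group $K$ is finite.} Otherwise its identity component is a nontrivial torus stable under the shift. No coordinate vanishes identically on that torus, so its general point has no zero coordinate.

\emph{The group $H$ is connected.} Let $H^0$ be its identity component. It projects onto $\T^m$, so $K$ maps onto $H/H^0$. For large $n$, so does $\Lambda_n$. The shift $\sigma^{-1}$ acts on $\Lambda_n$ as multiplication by $p_n$, and hence $\sigma^{-1}-p_n$ kills $H/H^0$. If $H\ne H^0$, this endomorphism is not surjective on the finite group $K$. It then kills some $y\ne0$. Thus $y_{i+1}=p_ny_i$ for all $i\in\Z/m\Z$, and $y$ has no zero coordinate. This is a contradiction.

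It follows that $L$ is a saturated $\sigma$-stable lattice of rank $m$ that meets $\Z^m\times\{0\}$ trivially. Hence $L=\{(A,B):A=EB\}$ for some $E\in\Q[X]/(X^m-1)$, and $\one\in L$ gives $E(1)=1$. The vector provided by Proposition \ref{geo} lies in $L_n$ for large $n$. This is (\ref{cong}) for $(p_n,e_n)$, a contradiction.
\end{proof}

Some lower bound on $g$ is needed, since for large $p$ the exponent $e=2$ has divisible weights and does not satisfy (\ref{cong}).

\section{The exponents with Distributions II and III}\label{S5}

When $l=0$ and $\gcd(k,m)=1$, at least one of $Q_{a,b}$ and $Q_{a,-b}$ is nondegenerate for $(a,b)\ne(0,0)$. This fact underlies Distribution II in \cite{ZD,LLHD}. We show that it fails for the other pairs $(k,l)$.

\begin{prop}\label{pair}
Let $m$ be a prime that divides none of $k$, $l$, $k+l$, $k-l$. If $p$ is large in terms of $m$, there is a pair $(a,b)$ such that $Q_{a,b}$ and $Q_{a,-b}$ both have rank $m-1$.
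\end{prop}

\begin{proof}
Choose $s,t\in\Z/m\Z$ with $s+t=k$ and $s-t=l$. Then $s,t\ne0$ and $s\ne\pm t$. For $u,x\in\F_q$ write $u_i=u^{p^i}$ and $x_i=x^{p^i}$, and put
$$Q_u^\pm(x)=\sum_{i\in\Z/m\Z}u_i(x_{i+s}\pm x_{i-s})(x_{i+t}\pm x_{i-t}).$$
Expanding shows that $Q_u^\pm=Q_{\pm a,b}$ for some $a,b$ depending on $u$. Also $Q_{-a,b}=-Q_{a,-b}$. So it suffices to find $u$ for which both forms $Q_u^\pm$ have corank one. Their ranks can be computed by treating the $x_i$ as independent variables.

Regard the $u_i$ as variables too. Let $D(u)$ be the determinant of $Q_u^+$, a form of degree $m$. The all-one vector lies in the radical of $Q_u^-$. Let $D^-(u)$ be the determinant of $Q_u^-$ on the quotient, a form of degree $m-1$. At $u=(1,\dots,1)$ the form $Q_u^-$ is circulant, and its eigenvalues show that $D^-\ne0$.

We show below that $D$ is irreducible over $\C$. It then stays absolutely irreducible modulo every large prime. Since $D$ is invariant under the shift, $u\mapsto D(u,u^p,\dots)$ is an absolutely irreducible form over $\F_p$. By the Lang--Weil estimate \cite{LW}, for large $p$ it has a nonsingular zero $u\in\F_q$ with $D^-(u)\ne0$. At a nonsingular zero of a determinant the corank is one, so this $u$ is as required.

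Let $S_j$ be the circulant matrix of $X^j+X^{-j}$. For $j\ne0$, all entries of $S_j^{-1}$ are $\pm\frac12$, because $(1+X^{2j})\sum_{i=0}^{m-1}(-X^{2j})^i=2$. Hence $R=S_t^{-1}S_s$ and $R^{-1}$ are symmetric circulant matrices with entries in $\{0,\pm1\}$, diagonal entries $\pm1$ and row sums $1$. Since $s\ne\pm t$, the matrix $R$ is not diagonal. The Gram matrix of $Q_u^+$ is $\frac12S_t\big(R\,\mathrm{diag}(u)+\mathrm{diag}(u)R\big)S_t$. So, up to a nonzero constant,
$$D(u)=\det\big(R_{ij}(u_i+u_j)\big).$$

Suppose that $D$ has an irreducible factor $f$ of degree less than $m$ that the shift preserves up to a scalar. Let $\zeta$ be a primitive $m$-th root of unity and $u^{(j)}=(\zeta^{ji})_i$. These vectors are eigenvectors of the shift with distinct eigenvalues. As $\deg f$ is prime to $m$, we have $f(u^{(j)})\ne0$ for at most one $j$. But in the Fourier basis one finds
$$D(u^{(j)})=\pm\prod_{i\in\Z/m\Z}\big(R(\zeta^i)+R(\zeta^{i+j})\big),$$
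where $R(X)$ is the polynomial of the circulant. Every factor is $2$ modulo $1-\zeta$, so none vanishes. This is a contradiction.

Thus, if $D$ is reducible, it is a constant times the product of the $m$ shifts of a linear form. Since $D$ has degree at most two in each variable, we may take that form to be $u_0+\mu u_j$ with $j\ne0$. The number $\mu$ is real, because $D$ is real and no other shift involves both $u_0$ and $u_j$.

If every $u_i$ is $\pm1$, the matrix $(R_{ij}(u_i+u_j))$ is block diagonal. Comparing $u=(-1,1,\dots,1)$ with $u=(1,\dots,1)$ gives
$$-\frac{(1-\mu)^2}{(1+\mu)^2}=-R_{00}(R^{-1})_{00}=\pm1.$$
So $\mu=0$, and $D$ is a monomial. Now choose $i\ne0$ with $R_{0i}\ne0$, and take $u_0=u_i=-1$ and all other coordinates equal to $1$. One block has determinant $4(R_{00}^2-R_{0i}^2)=0$, whereas a monomial does not vanish at this point. Hence $D$ is irreducible.
\end{proof}

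\begin{thm}\label{T3}
For every odd prime $m$ there is a constant $p_0(m)$ such that the following hold for all primes $p>p_0(m)$.

(i) The code $\mathcal C_{(1,e)}$ has Distribution II if and only if $e\equiv1+(p-1)/2\pmod{p-1}$ and, for some $\tau$ and some $k\not\equiv0\pmod m$,
$$(p^k+1)e\equiv2p^\tau\pmod{q-1}\qquad\text{or}\qquad2e\equiv p^\tau(p^k+1)\pmod{q-1}.$$

(ii) If $\mathcal C_{(1,e)}$ has Distribution III, then for some $k,l,\tau$,
\begin{equation}\label{list}
e\equiv1\pmod{p-1},\qquad(p^k+1)e\equiv p^\tau(p^l+1)\pmod{q-1},\qquad k\not\equiv\pm l\pmod m.
\end{equation}
For $m\in\{3,5,7\}$, condition (\ref{list}) is also sufficient.
\end{thm}

\begin{proof}
(i) Sufficiency is Lemma \ref{known}(ii). Conversely, Lemma \ref{moment} gives $g=(p-1)/2$, so (\ref{cong}) holds by Theorem \ref{T2}. We may assume $\tau=0$. By Lemma \ref{quad}, $e\equiv e_0+(q-1)/2\pmod{q-1}$. So $e\equiv1+(p-1)/2\pmod{p-1}$, and (\ref{cong}) holds modulo $q-1$. The same lemma gives
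$$W(a,b)+W(a,-b)\in\{0,\pm p^{(m+1)/2}\}\qquad\text{for }(a,b)\ne(0,0).$$
Every nonzero value of $W$ has absolute value at least $p^{(m+1)/2}$. Hence $W(a,b)W(a,-b)\le0$ for $(a,b)\ne(0,0)$. On the other hand, since $e_0$ is odd,
$$\sum_{a,b}W(a,b)W(a,-b)=q^2\,\big|\{(x_1,x_2):x_1+x_2=0,\ x_1^{e_0}=x_2^{e_0}\}\big|=q^2=W(0,0)^2.$$
So $W(a,b)W(a,-b)=0$, and therefore $|W(a,b)|\le p^{(m+1)/2}$, for all $(a,b)\ne(0,0)$.

If $k\equiv\pm l\pmod m$, then $e_0$ is a power of $p$ modulo $q-1$, and $W(a,b)=q$ for some nonzero pair. This has just been excluded. Proposition \ref{pair} and Lemma \ref{quad} now show that $m$ divides exactly one of $k$ and $l$, which is the assertion.

(ii) Here $g=p-1$, so Theorem \ref{T2} gives the congruences in (\ref{list}). If $k\equiv\pm l\pmod m$, then $e$ is a power of $p$ modulo $q-1$, and the code has dimension $m$ instead of $2m$.

Changing the sign of $k$ or $l$ modulo $m$ only changes $\tau$. For $m\le7$, every pair with $k\not\equiv\pm l$ has $kl\equiv0$, $l\equiv\pm3k$ or $k\equiv\pm3l\pmod m$. The first case is Lemma \ref{known}(ii) and the second is Lemma \ref{known}(iii). The third follows from the second by Lemma \ref{avg}(ii).
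\end{proof}

\begin{cor}\label{cc}
Let $m$ be an odd prime, let $p$ be large in terms of $m$, and let $\gcd(e,q-1)=1$. If a $p$-ary m-sequence of period $q-1$ and its decimation by $e$ have three-valued cross-correlation, then $e$ satisfies (\ref{list}). For $m\in\{3,5,7\}$, the only such decimations, up to inversion and multiplication by powers of $p$, are Trachtenberg's $(p^{2k}+1)/2$ and $p^{2k}-p^k+1$ with $m\nmid k$.
\end{cor}

\begin{proof}
The hypothesis says that $\sum_x\omega^{\Tr(ax+x^e)}$ takes three values for $a\in\F_q^*$. Katz \cite{Kdiv} proved that in this case $e\equiv1\pmod{p-1}$ and the values are integers of $p$-adic valuation at least $m/2$. As $m$ is odd, all weights of $\mathcal C_{(1,e)}$ are divisible by $p^{(m-1)/2}$. Powers of $p$ give only two values. The proof of Theorem \ref{T3}(ii) now applies.
\end{proof}

\section{Summary and open problems}\label{S6}

Theorem \ref{T1} extends the first part of \cite[Theorem 1]{LLHD} to all odd primes and to more exponents. For prime $m$ and large $p$, Theorem \ref{T3} shows that the known conditions for Distribution II cannot be weakened. The same holds for Distribution III when $m\le7$.

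This falls short of a classification of all three-weight codes $\mathcal C_{(1,e)}$ in three ways.
\begin{enumerate}
\item We have no converse for Distribution I, or for other distributions with small $g$.
\item For prime $m\ge11$, condition (\ref{list}) leaves at most $(m-1)(m-7)/4$ exponents, up to powers of $p$, beyond the known ones. We have not decided whether any of them gives Distribution III.
\item The converse needs $m$ prime, and the proof gives no value for $c(m)$ or $p_0(m)$. Further three-valued families are known for $p=3$ \cite{DHKM}, so small primes need separate treatment.
\end{enumerate}

\section{Appendix}

\subsection*{Proof of Proposition \ref{geo}}

Let $V=L\otimes\C$ and let $\zeta$ be a primitive $m$-th root of unity. For $a,b\in\Z/m\Z$ put
$$E_a=E(\zeta^{-a}),\qquad v_a=\big((E_a\zeta^{ai})_i,(\zeta^{ai})_i\big),\qquad M_{ab}=E_aE_b-E_{a+b}.$$
The vectors $v_a$ form a basis of $V$, and $v_0=\one$.

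If $E_1=0$, then $m$ divides $A(1)=B(1)$ for all $(A,B)\in L$. The point with all coordinates $1/(2m)$ then lies in $L^\perp$ and has height $1$, which is impossible. If $E_2=E_1^2\ne0$, Galois conjugation gives $E_{2^j}=E_1^{2^j}$ for all $j$. Then $E_1$ is a root of unity of odd order, so $E=X^\tau$ and we may take $k=l=0$. Since the $M_{aa}$ with $a\ne0$ are Galois conjugate, we may assume
\begin{equation}\label{diag}
M_{aa}\ne0\qquad\text{for all }a\ne0.
\end{equation}

Let $T\subset\mathbb P^{2m-1}$ be the image of the torus $\exp(V)$. Its dimension $d=m-1$ is even. For $c\in\C^{2m}$, let $f_c=\sum_jc_jt_j/t_1$, a function on $T$, and let $Z_c\subset T$ be its zero set.

\medskip\noindent
\emph{Step 1. For general $c$, any two compact $(d-1)$-cycles on $Z_c$ have intersection number zero.}

For general $c$, the Laurent polynomial $f_c$ is nondegenerate. Up to translation, its Newton polytope $P$ is the convex hull of the coordinate functionals $w_j\in L^*$, in the affine lattice $\{u\in L^*:u(\one)=1\}$.

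An interior lattice point of $nP$ has the form $\sum z_jw_j$ with all $z_j>0$ and $\sum z_j=n$. Since $L$ contains no vector with exactly one nonzero coordinate, we may perturb $z$ orthogonally to $L$ so that no $z_j$ is an integer. Then $z$ modulo $1$ is a point of $L^\perp$ with no zero coordinate and height at most $n$. Hence $nP$ has no interior lattice point for $n\le d/2$. In the language of \cite{BKN}, $P$ is trivially thin.

We use the following theorem of Danilov--Khovanskii and Batyrev \cite{DK,Bat}. For a nondegenerate hypersurface $Z$ in a $d$-dimensional torus, the Hodge number $h^{d-n,n-1}$ of the lowest weight part $W_{d-1}H^{d-1}(Z)$ is at most the number of interior lattice points of $nP$. Here these numbers vanish for $n\le d/2$, and by Hodge symmetry they vanish for all $n$. The image of $H_c^{d-1}(Z_c)\to H^{d-1}(Z_c)$ lies in $W_{d-1}$, so it is zero. The intersection form factors through this map, and the claim follows.

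\medskip
Let $U=\{c:\sum_jc_jv_j=0\text{ for all }v\in V\}$. For $c\in U$, both $f_c$ and $df_c$ vanish at $\one$. The Hessian there is the form $\mathcal H_c(v,v')=\sum_jc_jv_jv'_j$ on $V/\C\one$.

\medskip\noindent
\emph{Step 2. If $c\in U$ and $\mathcal H_c$ has corank one, then near $\one$ the singular locus of $Z_c$ is a smooth curve. Its Zariski closure $C_c$ is a line or a conic.}

First, no hypersurface $Z_{c'}$ contains a piece of the form
\begin{equation}\label{model}
y_1^2+\dots+y_{d-1}^2=\phi(z),\qquad\|y\|<r,\quad z\in\Omega,
\end{equation}
where $(y,z)$ are coordinates, $\Omega$ is a disc, $|\phi|<r^2$, and $\phi$ has three simple zeros $z_1,z_2,z_3$. To see this we use matching spheres, as in \cite{Sei}. Join $z_1$ to $z_2$ and $z_2$ to $z_3$ by arcs that avoid the other zeros, meet only at $z_2$, and leave $z_2$ in different directions. Over each arc, the real spheres $\sqrt{\phi(z)}\,S^{d-2}$ sweep out a $(d-1)$-sphere in the smooth locus of $Z_{c'}$. The two spheres meet transversally in the single point $(0,z_2)$. They persist under a small general change of $c'$, which contradicts Step 1.

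By the splitting lemma, $f_c=\sum y_i^2+\psi(z)$ near $\one$, with $\psi=O(z^3)$. The constants are among the functions $f_{c'}$. If $\psi$ were not identically zero, then $f_c-\varepsilon$ would give a piece (\ref{model}) for small $\varepsilon\ne0$. So $\psi=0$, and the singular locus is the $z$-axis.

Let $C^\circ$ be the dense open set of smooth points of $C_c\cap T$ at which the Hessian of $f_c$ has corank one. If $\deg C_c\ge3$, a general $f_{c'}$ has three simple zeros on $C^\circ$. Choose a disc $\Omega$ that contains them and is relatively compact in $C^\circ$. The normal bundle and its quadratic form are trivial over a disc. So the Morse lemma with parameters gives coordinates along $\Omega$ in which
$$f_c+\varepsilon f_{c'}=\sum y_i^2+\varepsilon\phi_\varepsilon(z),\qquad\phi_\varepsilon=f_{c'}|_\Omega+O(\varepsilon).$$
This is again a piece (\ref{model}). Hence $\deg C_c\le2$.

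\medskip\noindent
\emph{Step 3. There is an irreducible $\sigma$-stable variety $Y\subset U$ on which $\mathcal H_c$ generically has corank one.}

The determinant of $\mathcal H_c$ is a form of degree $m-1$ on $U$. If it is zero, let $Y=U$. Otherwise its zero set is $\sigma$-stable and has fewer than $m$ components. As $m$ is prime, each component is $\sigma$-stable, and we let $Y$ be one of them. Let $Y^\circ$ be the set of smooth points of $Y$ where the corank is least. Suppose that this corank is at least two.

The linear forms $\gamma_j=\sum_{i=0}^{m-1}c_i\zeta^{ji}$ in the first $m$ entries of $c$ are coordinates on $U$. The coordinatewise product $v_av_b$ differs from $v_{a+b}$ by $\big((M_{ab}\zeta^{(a+b)i})_i,0\big)$. So for $v=\sum_{a\ne0}\xi_av_a$,
$$\mathcal H_c(v,v)=\sum_j\gamma_jq_j(\xi),\qquad q_j(\xi)=\sum_{a+b=j}M_{ab}\xi_a\xi_b.$$
Let $c\in Y^\circ$, and let $c'$ be tangent to $Y$ at $c$. The corank is constant on $Y^\circ$, so differentiation shows that $\mathcal H_{c'}$ vanishes on $\ker\mathcal H_c\times\ker\mathcal H_c$. As $Y$ has codimension at most one, the restrictions of the $q_j$ to $\ker\mathcal H_c$ span a space of dimension at most one. This algebraic statement also holds for points over any extension field of $\C$.

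Let $F=\C((t))$ and $s=t^{1/m}$. Substitute $\gamma_j=s^{-j}\gamma_j'$ and $\xi_a=s^a\xi_a'$, with indices in $\{0,\dots,m-1\}$. In the primed variables, $\mathcal H_c$ and the forms $s^{-j}q_j$ have coefficients in $F$. The equation of $Y$ is an eigenvector of $\sigma$, so it too has coefficients in $F$ after division by a power of $s$.

If $Y=U$, then $Y^\circ$ has a point over $F$. Otherwise a general line over $F$ meets $Y$ in fewer than $m$ points, all of them in $Y^\circ$. In both cases $Y^\circ$ has a point over an extension of $F$ of degree less than $m$. The kernel at this point is defined over the same field and has dimension at least two. So, after a further extension of degree at most two, it contains a vector $\xi'\ne0$ at which all the $q_j$ vanish.

The total degree $n$ of these extensions is prime to $m$. The $t$-adic valuation of a nonzero $\xi_a$ lies in $a/m+\frac1n\Z$, so these valuations are distinct. Let $\xi_a$ have the least one. By (\ref{diag}), $M_{aa}\xi_a^2$ is the only term of least valuation in $q_{2a}(\xi)$. Hence $q_{2a}(\xi)\ne0$, a contradiction.

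\medskip\noindent
\emph{Step 4. Conclusion.}

For general $c\in Y$, Steps 2 and 3 give a smooth rational curve $C_c$ of degree $\delta\le2$ through $\one$. Parametrize it by binary forms $t_1,\dots,t_{2m}$ of degree $\delta$ without a common zero. For $\beta\in\mathbb P^1$, put $n_\beta=(\mathrm{ord}_\beta t_j)_j$. The monomial equations of $T$ hold on $C_c$, so $n_\beta\in V\cap\Z^{2m}=L$. Each $n_\beta$ is nonnegative and has a zero coordinate, and
$$\sum_\beta n_\beta=\delta\one.$$

The multiset of nonzero vectors $n_\beta$ is a constructible function of $c$ with finitely many values. It is therefore constant on a dense open subset of the irreducible variety $Y$. Since $Y$ is $\sigma$-stable and $C_{\sigma c}=\sigma C_c$, this multiset is $\sigma$-invariant.

Let $(A,B)$ be one of its members. The $\sigma$-fixed vectors of $L$ are the multiples of $\one$, so $(A,B)$ has $m$ distinct shifts. Their sum is $A(1)\one$. Hence $A(1)=B(1)\le\delta\le2$. After doubling the vector if necessary, $A$ and $B$ are each a sum of two powers of $X$. A shift of this vector has the required form. \hfill$\blacksquare$

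\end{document}
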